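# Einstein gravity to all orders from entanglement in large-$N$ CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first law of entanglement for balls is equivalent to Einstein's equations linearized around AdS, and this derivation is known to extend to second order. We extend it to every order. We consider a large-$N$ CFT in $d\ge3$ dimensions, in states created by the stress tensor, and assume that the large-$N$ limit commutes with analytic continuation in position and in modular frequency. We show that ball entropies are extremal areas in a smooth geometry through order $n\ge2$ if and only if the stress tensor correlators with up to $n+1$ points are those of tree-level Einstein gravity. The geometry is then unique and satisfies the nonlinear Einstein equations through order $n$. No bulk action, Hilbert space or modular flow is assumed. The relation between central charges that was a hypothesis at second order becomes a consequence. The main tool is an exact formula for relative entropy as a frequency derivative of a connected correlator.

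## 1 Introduction

The Ryu–Takayanagi formula and its covariant form [1,2] express entanglement entropies of a CFT as areas of extremal surfaces. One can read the formula as a definition of a spacetime and ask which equations that spacetime obeys. Lashkari, McDermott and Van Raamsdonk [3], and Faulkner, Guica, Hartman, Myers and Van Raamsdonk [4], answered this to first order around the vacuum. A metric reproduces the entropies of all balls exactly when it solves the linearized gravitational equations with the correct stress tensor.

Faulkner et al. [5] reached second order, assuming a relation between the central charges $C_T$ and $a^*$. Ref. [6] treated higher-curvature entropy functionals at the same order. Both papers leave higher orders open. Here we treat all orders, for the area functional and for states created by the stress tensor.

#### Beyond the first law

Let $K$ be the vacuum modular Hamiltonian of a ball $B$. For any state,

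$$\Delta S_B=\Delta\langle K\rangle-S_{\rm rel},\tag{1.1}$$

where $S_{\rm rel}$ is the relative entropy with respect to the vacuum [7]. The first law says that $S_{\rm rel}$ vanishes at first order.

At order $n$, the relative entropy depends on the stress tensor $n$-point function, and $\langle K\rangle$ depends on the $(n+1)$-point function. Symmetry fixes the two-point function up to a constant, which makes the second-order calculation possible. Beyond that order there are two obstacles. One must evaluate $S_{\rm rel}$ without explicit formulas for the correlators. One must also determine the correlators, since assuming that they come from Einstein gravity would assume much of the answer.

#### Other routes to the nonlinear equations

Several arguments give nonlinear equations from additional bulk input. Lewkowycz and Parrikar [8] assume the area formula for arbitrary regions, the extrapolate dictionary, and the equality of bulk and boundary modular flows. Dong and Lewkowycz [9] obtain integrated linearized equations around a general background, assuming the background equations near replica number one. Ref. [10] assumes the gravitational expression for relative entropy. Jacobson's derivations [11] postulate thermodynamic properties of local bulk regions.

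Our only geometric hypothesis is that some smooth metric reproduces the entropies of balls. If this holds through order $n$ in the state, we call the CFT *geometric through order $n$*.

#### Main results

Section 2 gives the definitions and two assumptions, (A1) and (A2), about the large-$N$ limit. Neither assumption refers to a bulk.

> **Theorem.** Let $d\ge3$ and $n\ge2$, and assume (A1) and (A2). The CFT is geometric through order $n$ if and only if its connected stress tensor correlators with $2,\dots,n+1$ points equal those of tree-level Einstein gravity, at separated points and at leading order in $1/N$. In that case the metric is unique up to diffeomorphisms through order $n$, and it satisfies
> $$R_{AB}+d\,g_{AB}=O(\epsilon^{n+1}).\tag{1.2}$$

Here $\epsilon$ is the amplitude of the state and the AdS radius is one. The derivation has the level of rigor of [4,5]: we use regulated density matrices and the standard properties of Witten diagrams.

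Section 3 shows that Einstein correlators imply the area formula. Section 4 proves the converse by induction. Agreement of the $n$-point functions gives Einstein's equations at order $n$, and smoothness of the metric then forces agreement of the $(n+1)$-point functions. Both sections use a gravitational identity that is derived in section 5. Section 6 applies the theorem at second and third order, and section 7 discusses its limits.

## 2 Background

### 2.1 States and their expansion

We put a unitary CFT on $\mathbb R\times S^{d-1}$, with Hamiltonian $H_{\rm cyl}$, and consider the states

$$|\epsilon\rangle=e^{\epsilon_1\mathcal T_1}\cdots e^{\epsilon_r\mathcal T_r}|0\rangle,\qquad \mathcal T_j=e^{-s_jH_{\rm cyl}}\,T(f_j)\,e^{s_jH_{\rm cyl}},\qquad 0<s_1\le\dots\le s_r .\tag{2.1}$$

Here $T(f)$ is the stress tensor smeared in space and real time, and the $\epsilon_j$ are complex. These are Euclidean path integral states like those of [5,12], with the sources smeared in real time so that no contact terms arise. All quantities are formal power series in $\epsilon_j$ and $\bar\epsilon_j$.

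The order-$n$ terms of a quantity $X$ are encoded in a *kernel* $X^{(n)}(x_1,\dots,x_n)$. To define it, insert $\prod_j(1+\epsilon_jT(x_j))$ at distinct points of the Euclidean path integral and take the coefficient of $\epsilon_1\cdots\epsilon_n$. Points below the $t=0$ slice belong to the ket, and points above it belong to the bra. We suppress polarizations.

Continuing the kernels in time and smearing them gives the expansion in the states (2.1). This includes powers of a single $\epsilon_j$, because an exponential can be split into factors. Conversely, letting the $f_j$ approach delta functions recovers the kernels.

We write $\mathcal C_n$ for the connected $n$-point function of $T$. The kernel of $\langle T(x)\rangle$ is $\mathcal C_{n+1}(x,x_1,\dots,x_n)$.

### 2.2 Ball-shaped regions

The complement of $\partial B$ in Euclidean space is conformal to $S^1\times\mathbb H^{d-1}$, with metric $\gamma_0=d\tau^2+dH^2$ and with $B$ at $\tau=0$. The vacuum density matrix is $e^{-K}$, where $K=2\pi H$ and $H$ generates $\tau$ translations [13]. For a traceless conserved tensor $t_{\mu\nu}$ we define, in the flat frame,

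$$E_B[t]=2\pi\int_B d^{d-1}x\,\frac{R^2-|\vec x|^2}{2R}\,t_{00}.\tag{2.2}$$

Then $\Delta\langle K\rangle=E_B[\Delta\langle T\rangle]$.

We will use Fourier modes on the $\tau$ circle. Choose integers $k_1,\dots,k_n$ with $\sum k_j=0$. Choose traceless profiles $\lambda_{j\,\mu\nu}(y)$ with disjoint compact supports in $\mathbb H^{d-1}$, and put $O_j=\frac12\int_{\mathbb H}\lambda_{j\,\mu\nu}T^{\mu\nu}$. For a positive integer $m$, define

$$W(m)=\int_0^{2\pi}\prod_j d\tau_j\,e^{imk_j\tau_j}\,\langle O_1(\tau_1)\cdots O_n(\tau_n)\rangle_c .\tag{2.3}$$

The operators never collide, so $W(m)$ depends only on $\mathcal C_n$ at separated points.

### 2.3 Einstein gravity and the linear theorem

A small deformation of the boundary conformal class has a unique Einstein filling near hyperbolic space, up to diffeomorphisms [14]. Its expansion is the sum of tree-level Witten diagrams. Its holographic stress tensor $T^E$ [15] defines correlators $\mathcal C_n^E$, proportional to $1/G$. Continuing and smearing as in section 2.1 gives a Lorentzian solution $g_E(\epsilon)$ for each family (2.1) [16]. These objects serve only for comparison. We assume no relation between them and the CFT.

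Let $\mathcal A_B[g]$ be the area of the extremal surface anchored on $\partial B$, and let $\delta\mathcal A_B[h]$ be its first variation around AdS. We use the Einstein case of the main result of [4], applied in each Poincaré patch.

> **Linear theorem.** Let $h$ be a smooth perturbation of AdS with power-law falloff, and let $t$ be traceless and conserved. Then $\delta\mathcal A_B[h]/4G=E_B[t]$ for all balls in all frames if and only if $h$ is a normalizable solution of the linearized Einstein equations with holographic stress tensor $t$.

We need two further facts.

- A smooth normalizable solution on global AdS is, up to gauge, a sum of normal modes with frequencies $\pm\omega$, where $\omega\ge d$ [17]. Its stress tensor determines every mode coefficient.
- If two metrics agree below order $n$ and differ by $h$ at order $n$, their areas differ at order $n$ by $\delta\mathcal A_B[h]$. This follows from extremality.

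### 2.4 Assumptions

We consider a sequence of CFTs with $G\to0$, where $G$ is fixed by the vacuum entropy of a ball. Equalities between CFT and gravitational quantities are understood at order $1/G$.

**(A1)** The quantities $G\,\mathcal C_n$ and $G\,S_B^{(n)}$ have limits as $G\to0$, and the limit of $G\,\mathcal C_2$ is nonzero. The limits commute with Wick rotation. That is, they keep their analyticity in the insertion times and in the position of the ball, and the correlators converge as tempered distributions in real time.

**(A2)** Section 3.1 constructs a continuation of $W(m)$ to $\operatorname{Re}m>0$. For each choice of $k_j$ and $\lambda_j$, there are constants $\eta>0$, $a<\pi$ and $C$, independent of $G$ and of the cutoff, such that $|G\,W(m)|\le Ce^{a|m|}$ for $\operatorname{Re}m\ge1-\eta$.

We will prove that $W(m)$ is bounded in such a half-plane at fixed $G$ and fixed cutoff. The content of (A2) is therefore uniformity. It permits the same kind of exchange of limits as is made in the holographic replica trick [18].

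Finally, the CFT is *geometric through order $n$* if every family (2.1) has a formal series $g(\epsilon)=g_{\rm AdS}+\dots$ such that

$$\Delta S_B=\frac{\Delta\mathcal A_B[g]}{4G}+O(\epsilon^{n+1})\tag{2.4}$$

for all balls in all frames. The coefficients of $g$ must be smooth on global AdS and have power-law expansions that leave the boundary metric unchanged. They are not required to obey any field equation.

## 3 The area formula from Einstein correlators

We express the relative entropy at order $n$ through $W(m)$, state the same formula for Einstein gravity, and compare the two.

### 3.1 Relative entropy as a frequency derivative

Regulate the theory so that $H$ is a Hermitian matrix with $\operatorname{tr}e^{-2\pi H}=1$. Define

$$V(\sigma)=\sum_j\epsilon_je^{ik_j\sigma}O_j,\qquad M_m=\mathrm T\exp\Big[-\frac1m\int_0^{2\pi}d\sigma\,\big(H-V(\sigma)\big)\Big],\qquad Z(m)=\operatorname{tr}\,(M_m)^m .\tag{3.1}$$

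For integer $m$, the operator $(M_m)^m$ is evolution around the full circle with the source $V(m\tau)$. So the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\log Z(m)$ is (2.3).

To continue in $m$, use the Floquet operator [19]

$$F_m=m\partial_\sigma+H-V(\sigma),$$

acting on periodic functions of $\sigma$. If $F_m\psi=E\psi$, then $e^{-E\sigma/m}\psi$ solves the evolution equation, and $M_m\psi(0)=e^{-2\pi E/m}\psi(0)$. Hence

$$Z(m)=\operatorname{Tr}\oint\frac{dE}{2\pi i}\,\frac{e^{-2\pi E}}{E-F_m},\tag{3.2}$$

where the contour surrounds the spectrum of $H$.

At $V=0$ the eigenvalues of $F_m$ are $E_a+iml$, with $l\in\mathbb Z$. For $\operatorname{Re}m\ge\delta>0$, those with $l\ne0$ lie at least $\delta$ from the real axis. Take the contour at distance $\delta/2$ from that axis. At each order in $V$, finitely many values of $l$ contribute and every resolvent is bounded by $2/\delta$. The coefficients of $Z(m)$ are therefore holomorphic and bounded for $\operatorname{Re}m\ge\delta$. So are those of $\log Z(m)$, because $Z(m)=1$ at $V=0$. This defines the continuation of $W(m)$.

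Now differentiate at $m=1$. The operator $M_1$ is the unnormalized density matrix of the ball, whose entropy is $S=\log Z-\operatorname{tr}(M_1\log M_1)/Z$. Thus

$$\partial_m\log Z\big|_{m=1}=\frac{\operatorname{tr}(M_1\log M_1)+\operatorname{tr}\partial_mM_m}{Z}=\log Z-S+\int_0^{2\pi}d\sigma\,\langle H-V(\sigma)\rangle_\sigma .\tag{3.3}$$

The subscript $\sigma$ denotes insertion at that angle. The $V$ integral equals $\sum_j\epsilon_j\partial_{\epsilon_j}\log Z$. The $H$ integral equals $\bar K$, the modular energy averaged over the angle at which it is measured. Taking the coefficient of $\epsilon_1\cdots\epsilon_n$ gives

$$\boxed{\ \bar K(k)-S(k)=(n-1+\partial_m)\,W(m)\big|_{m=1}\ }\tag{3.4}$$

Here $S(k)$ and $\bar K(k)$ are the kernels smeared as in (2.3) with $m=1$.

All-order expansions of the modular Hamiltonian are known [20,21]. The useful feature of (3.4) is that it is linear in one connected correlator and contains no modular integrals.

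#### Example: a driven oscillator

Let $H$ be an oscillator of frequency $\omega$, let $O_1=O_2=x$, and let $k_1=-k_2=k$. Then $W(m)=2\pi/(m^2k^2+\omega^2)$, and the right side of (3.4) is $2\pi(\omega^2-k^2)/(k^2+\omega^2)^2$.

The source only displaces the thermal state, so $S(k)=0$. The displacement is $x=(\epsilon_1e^{ik\tau}+\epsilon_2e^{-ik\tau})/(k^2+\omega^2)$. Its modular energy $\pi(\omega^2x^2-\dot x^2)$ has the stated $\epsilon_1\epsilon_2$ coefficient.

### 3.2 The gravitational counterpart

In section 5 we construct a function $W_E(m)$ with three properties.

1. It is holomorphic for $\operatorname{Re}m>\frac12$. For sufficiently large $\operatorname{Re}m$ it is $O(e^{a|m|})$ for every $a>0$.
2. At positive integers it equals (2.3) evaluated with $\mathcal C_n^E$.
3. The modular energy and the extremal area of the Einstein solution obey

$$\bar E(k)-\frac{\mathcal A(k)}{4G}=(n-1+\partial_m)\,W_E(m)\big|_{m=1}.\tag{3.5}$$

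These are statements about classical gravity and do not use (A1) or (A2).

### 3.3 Comparison

Suppose that $\mathcal C_n=\alpha\,\mathcal C_n^E$ for a constant $\alpha$. We need $\alpha\ne1$ only in section 4.1.

By (A2) and Montel's theorem, every subsequence of $G\,W(m)$ has a further subsequence that converges locally uniformly. The limit equals $\alpha G\,W_E$ at the positive integers. Carlson's theorem says that a function holomorphic in a right half-plane, bounded by $Ce^{a|m|}$ with $a<\pi$, and zero at the integers there, vanishes identically. This is the usual uniqueness argument for continuation from Matsubara frequencies [22]. It follows that $W=\alpha W_E$ near $m=1$, together with the first derivative. Equations (3.4) and (3.5) give

$$\bar K(k)-S(k)=\alpha\Big(\bar E(k)-\frac{\mathcal A(k)}{4G}\Big).\tag{3.6}$$

The averages can be removed. The modular energy changes with the angle only when the slice crosses an insertion, and the Ward identity expresses that jump through the $n$-point function. The jumps therefore cancel in $\langle K\rangle-\alpha E_B$.

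Modes with $\sum k_j\ne0$ vanish by rotation invariance. Since the $k_j$ and $\lambda_j$ are otherwise arbitrary, we obtain an identity of kernels:

$$S_{\rm rel}^{(n)}=\alpha\Big(E_B[T^E]-\frac{\mathcal A_B[g_E]}{4G}\Big)^{(n)}.\tag{3.7}$$

It holds first for distinct $y_j$, and then by continuity for all distinct Euclidean points off the slice. By conformal covariance it holds for every Euclidean ball. By (A1) it continues to all Lorentzian balls and to the states (2.1).

For $\alpha=1$, combining (3.7) with (1.1) gives

$$S_B^{(n)}-\frac{\mathcal A_B^{(n)}[g_E]}{4G}=E_B[t],\qquad t(x)\equiv\big(\mathcal C_{n+1}-\mathcal C_{n+1}^E\big)(x,x_1,\dots,x_n).\tag{3.8}$$

If the correlators agree up to $n+1$ points, then $t=0$ at each order from 2 to $n$. First order is covered by the linear theorem. So $g_E$ satisfies (2.4), which proves the "if" part of the theorem.

## 4 Einstein gravity from the area formula

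We now suppose that some metric $g$ satisfies (2.4). Section 4.1 starts the induction. Sections 4.2 and 4.3 give the inductive step.

### 4.1 The two-point function

Conformal symmetry gives $\mathcal C_2=\alpha\,\mathcal C_2^E$ with $\alpha>0$. The condition $\alpha=1$ is the relation between $C_T$ and $a^*$ assumed in [5]. We show that (2.4) implies it.

By the first law and the linear theorem, $g(\epsilon)$ agrees with $g_E(\alpha\epsilon)$ at first order. Take one real parameter $\epsilon$, with a nonzero first-order stress tensor $T_{\mu\nu}$. Let $h$ be the difference of the two metrics at second order. Let $t$ be the second-order difference between $\langle T\rangle$ and the stress tensor of $g_E(\alpha\epsilon)$.

By (3.7), the second-order term of $E_B-\mathcal A_B/4G$ for $g_E(\alpha\epsilon)$ is $\alpha S^{(2)}_{\rm rel}$. The second-order term of $\langle K\rangle-\mathcal A_B[g]/4G$ is $S^{(2)}_{\rm rel}$. Subtracting,

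$$\frac{\delta\mathcal A_B[h]}{4G}-E_B[t]=(\alpha-1)\,S_{\rm rel}^{(2)} .\tag{4.1}$$

We compare the two sides for a small ball at rest in the frame $u^\mu$.

On the left, subtract from $h$ the Fefferman–Graham series that solves the linearized equations with stress tensor $t$. This cancels $E_B[t]$ to all orders in $R$. If the remainder starts as $z^{p-2}h^{(p)}_{\mu\nu}$, its area variation starts as a nonzero constant times

$$R^p(\eta^{\mu\nu}+u^\mu u^\nu)h^{(p)}_{\mu\nu}.$$

This vanishes for all $u$ only if $h^{(p)}=0$. So the leading term on the left, if there is one, is at most quadratic in $u$.

On the right, the insertions approach a single point $(\tau,y)=(\pi,y_0)$ as $R\to0$, where $(0,y_0)$ is the center of the ball. Thus $\delta\rho\simeq\rho_0^{1/2}O\rho_0^{1/2}$ with $O=c^{\mu\nu}T_{\mu\nu}(y_0)$, and

$$S_{\rm rel}^{(2)}=\frac12\operatorname{tr}(\delta\rho\,\delta\log\rho)\simeq\int_{-\infty}^\infty\frac{ds}{8\cosh^2(s/2)}\,\langle O(\pi+is)\,O(0)\rangle .\tag{4.2}$$

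At equal $y$, the stress tensor two-point function is $(2\sin\frac\tau2)^{-2d}$ times a constant tensor, which reflects each $\tau$ index. The same function relates $c^{\mu\nu}$ to $R^dT_{\mu\nu}$ at the center of the ball. Therefore, with a nonzero coefficient,

$$S_{\rm rel}^{(2)}\propto R^{2d}\big(T_{00}^2+2T_{0i}T_{0i}+T_{ij}T_{ij}\big)=R^{2d}\big(T_{\mu\nu}T^{\mu\nu}+4\,(Tu)^2+4\,(uTu)^2\big).\tag{4.3}$$

A nonzero traceless tensor has a nonzero null-null component. Under a large boost in that direction, (4.3) grows as the fourth power of $u$. This contradicts (4.1) unless $\alpha=1$.

### 4.2 The equations of motion at order $n$

Let $n\ge2$. Assume that $\mathcal C_n=\mathcal C_n^E$ and that $g=g_E$ below order $n$. Section 4.1 established this for $n=2$.

Let $h$ be the difference between $g$ and $g_E$ at order $n$. Equations (2.4) and (3.8) give

$$\frac{\delta\mathcal A_B[h]}{4G}=E_B[t]\tag{4.4}$$

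for every ball. By the linear theorem, $h$ solves the linearized Einstein equations and has stress tensor $t$. Adding such an $h$ to $g_E$ preserves the nonlinear equations at order $n$. So $g$ satisfies (1.2).

### 4.3 The next correlator

It remains to show that $t=0$. So far we know that $t$ is the stress tensor of a smooth linearized solution on all of AdS, so it is a sum of graviton normal modes. In flat space, a local field with the momentum support of a free field is free [23]. We prove an analogous statement for the difference $t$.

The normal-mode property says that certain Fourier components of $t$ vanish, so it survives the limit of point insertions. Fix distinct points $x_1,\dots,x_n$ on the Euclidean sphere $S^d$. By conformal covariance, the property holds when any round $\Sigma\cong S^{d-1}$ avoiding these points is used as the $t=0$ slice.

Let $P_\Sigma$ be the totally geodesic hyperplane in $\mathbb H^{d+1}$ with boundary $\Sigma$. Since $t$ is analytic in a strip of complex time around $\Sigma$, its mode coefficients decrease exponentially. The mode sum therefore defines an analytic Euclidean solution $h_\Sigma$ near $P_\Sigma$, up to and including the boundary.

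#### The solutions fit together

Let $C_\Sigma$ be the linearized Weyl tensor of $h_\Sigma$. It is gauge invariant, and near the boundary the Fefferman–Graham expansion determines it from $t$.

If two hyperplanes pass through a bulk point, their intersection is connected and reaches the boundary. By analyticity, the two Weyl tensors agree near the whole intersection. For the same reason, nearby hyperplanes give the same tensor where both are defined. Every bulk point lies on some $P_\Sigma$. We thus obtain a single analytic tensor $C$ on $\mathbb H^{d+1}$ that obeys the linearized Bianchi identities.

On a contractible space of constant curvature, such a tensor is the linearized curvature of a metric perturbation. On a simply connected region, that perturbation is unique up to gauge [24]. Call it $h$. It solves the linearized Einstein equations because $C$ is traceless.

For $d\ge3$ the punctured sphere is simply connected. We can therefore choose a gauge in which $h$ is normalizable, with stress tensor $t$, away from the $x_j$.

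#### Behavior at the insertions

Use radial quantization around $x_j$, with $\mathsf t=\log|x-x_j|$, on a sphere that encloses no other insertion. There $h$ is a sum of modes $e^{\pm\omega\mathsf t}$ with $\omega\ge d$.

In the CFT, $T(x_j)$ creates a state of energy $d$. The correlator is a sum of terms $e^{(\Delta-d)\mathsf t}$, where $\Delta$ labels an operator in the $T\times T$ expansion. The identity cancels in the connected correlator, because $n\ge2$. Unitarity gives $\Delta\ge(d-2)/2$ for all other terms. By (A1), this bound on the frequencies survives as $G\to0$.

In Einstein gravity, the field of the source at $x_j$ is proportional to $e^{-d\mathsf t}$. Any field generated by the other sources alone is regular at $x_j$, so its exponents are at least $d$. Inductively, fields generated by $x_j$ together with other sources have exponents at least zero, up to powers of $\mathsf t$.

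Neither correlator contains $e^{-\omega\mathsf t}$ with $\omega\ge d$. Hence $h$ contains only the modes $e^{+\omega\mathsf t}$ around each $x_j$.

#### Vanishing of $t$

Let $h_0$ be the bulk-to-boundary propagator from another boundary point $x_0$. The symplectic current of $h$ and $h_0$ is conserved. Integrate its divergence over $\mathbb H^{d+1}$ with small half-balls around $x_0,x_1,\dots,x_n$ removed. There are three kinds of boundary term.

- The flux through the conformal boundary vanishes, because both solutions are normalizable there.
- Around each $x_j$ with $j\ge1$, both solutions contain only modes $e^{+\omega\mathsf t}$. The flux of a pair of modes is independent of $\mathsf t$ and also proportional to $e^{(\omega+\omega')\mathsf t}$, so it vanishes.
- The flux around $x_0$ is a nonzero multiple of $t(x_0)$ contracted with the polarization of $h_0$.

Therefore $t(x_0)=0$, which says that $\mathcal C_{n+1}=\mathcal C_{n+1}^E$.

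The perturbation $h$ of section 4.2 now has vanishing mode coefficients, so a diffeomorphism of order $n$ removes it. This establishes the inductive hypothesis at order $n+1$. The theorem follows once we construct $W_E(m)$.

## 5 Einstein solutions at complex frequency

We use the conical solutions of Lewkowycz and Maldacena [18], with the type of expansion around the tip developed by Dong and Marolf [25]. Our $m$ is the inverse of the one in [25]. In addition to their results, we need global solutions for complex $m$, holomorphy through $m=1$, and a growth bound.

### 5.1 Conical metrics

Write hyperbolic space as

$$g_0=d\rho^2+\sinh^2\!\rho\,d\tau^2+\cosh^2\!\rho\,dH^2 .\tag{5.1}$$

The minimal surface of $B$ lies at $\rho=0$, which we call the tip. Set $\tau=\sigma/m$ with $\sigma\sim\sigma+2\pi$. Take the boundary metric

$$\gamma=\gamma_0+\sum_j\epsilon_je^{imk_j\tau}\lambda_j,\qquad \epsilon_j^2=0,$$

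where the components of $\lambda_j$ in the basis $d\tau,dy^a$ do not depend on $m$.

For a subset $I\subset\{1,\dots,n\}$, "order $I$" means the coefficient of $\prod_{j\in I}\epsilon_j$. That coefficient depends on $\tau$ as $e^{i\kappa\tau}$, with $\kappa=mk_I$ and $k_I=\sum_{j\in I}k_j$.

Near the tip we require

$$g=d\rho^2+\rho^2e^{2\nu}d\tau^2+q_{ab}\,(dy^a+\rho^2U^ad\tau)(dy^b+\rho^2U^bd\tau).\tag{5.2}$$

The functions $\nu$, $U$ and $q$ must have expansions in

$$w=\rho^me^{i\sigma},\qquad \bar w=\rho^me^{-i\sigma},\qquad \rho^2,$$

with coefficients smooth in $y$. We treat these as three independent variables, and call $\{\bar w=\rho^2=0\}$ and $\{w=\rho^2=0\}$ the two *sheets*. With $\phi=\frac12\log\det q$, we impose

$$\nu=0\ \text{ on both sheets},\qquad \partial_w\phi=\partial_{\bar w}\phi=0\ \text{ at the tip}.\tag{5.3}$$

The appendices establish two lemmas.

**Lemma A.** Prescribe the unimodular part of $q$ on both sheets, and prescribe $\phi$ and $U$ at the tip. Einstein's equations then have a unique formal solution of the form (5.2)–(5.3). Its coefficients are local in these data and holomorphic for $\operatorname{Re}m>\frac12$.

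**Lemma B.** Consider a conserved bulk source of frequency $mk_I$ that is holomorphic in $m$, vanishes to all orders at the tip, and has the falloff described in appendix B. The linearized equations have a solution with the same falloff that is holomorphic for $\operatorname{Re}m>\frac12$ and satisfies the linearized form of (5.2)–(5.3). The same holds for a compactly supported boundary source, away from its support.

### 5.2 Construction of $W_E(m)$

We build the solution by induction on $I$. Lemma B gives the terms with one source.

Suppose the metric is known at all proper subsets of $I$. Apply Lemma A, using the data already found at those orders and zero data at order $I$. Sum the resulting order-$I$ series with cutoff functions, as in Borel's lemma. The cutoffs can be chosen uniformly for $m$ in any compact set.

This gives a trial term whose remaining error in Einstein's equations vanishes to all orders at the tip. The error is conserved by the Bianchi identity, since the equations hold at lower orders. Lemma B supplies a correction that cancels it, completing the step.

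Let $T^E$ be the holographic stress tensor of this solution. We define $W_E(m)$ by

$$\frac{W_E(m)}{m}=\frac12\int_0^{2\pi/m}d\tau\int_{\mathbb H}e^{imk_1\tau}\lambda_{1\,\mu\nu}\,T^{E\,\mu\nu}\Big|_{\epsilon_2\cdots\epsilon_n}.\tag{5.4}$$

The integrand is independent of $\tau$, and $W_E$ is holomorphic. Appendix B shows that $W_E$ does not depend on the cutoff functions and obeys the required growth bound. This is property 1.

For a positive integer $m$, the metric (5.2) is smooth in $v=\rho e^{i\tau}$ and $\bar v$, with $\tau\sim\tau+2\pi$. Indeed, $w=v^m$ and $\rho^2d\tau$ are smooth. By (5.3), every term of $\nu$ contains $\rho^2$ or $w\bar w=\rho^{2m}$, so $(e^{2\nu}-1)/\rho^2$ is smooth as well. Uniqueness of the filling identifies the solution with the ordinary one. This is property 2.

At $m=1$, the second condition in (5.3) says that the mean curvature of the tip vanishes. The tip area is then $\mathcal A_B[g_E]$.

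### 5.3 The area as a frequency derivative

Property 3 follows from the fact that the opening angle and the area are conjugate variables [26,18,25]. On a surface of constant $\rho$, with induced metric $\mathsf h$ and extrinsic curvature $\mathsf K$, the symplectic potential is

$$\theta=\frac1{16\pi G}\int\sqrt{\mathsf h}\,\big(\mathsf K^{\mu\nu}-\mathsf K\,\mathsf h^{\mu\nu}\big)\,\delta\mathsf h_{\mu\nu}.\tag{5.5}$$

Variations are taken at fixed $\sigma$.

Near the tip, $\sqrt{\mathsf h}\simeq\rho\sqrt q/m$ and $\mathsf K^\sigma{}_\sigma\simeq1/\rho$. All other contributions vanish as positive powers of $\rho$, up to logarithms. Hence $\theta\to-\delta\mathcal A/(4Gm)$.

At the conformal boundary, $\theta=-\frac12\int\sqrt\gamma\,T^{E\,\mu\nu}\delta\gamma_{\mu\nu}$, up to the total variation of the counterterms [15].

Evaluate $\delta\theta$ on the two variations $\partial_m$ and $\partial_{\epsilon_1}$. No flux escapes at large distance $r$ along $\mathbb H^{d-1}$. There $\partial_mg$ is bounded, while $\partial_{\epsilon_1}g$ falls faster than the inverse area $e^{-(d-2)r}$. Conservation of the symplectic current then says that the one-form

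$$\frac12\int\sqrt\gamma\,T^{E\,\mu\nu}\delta\gamma_{\mu\nu}-\frac{\delta\mathcal A}{4Gm}\tag{5.6}$$

is closed in $(m,\epsilon_1)$.

At fixed $\sigma$, the metric $\gamma$ depends on $m$ only through $d\tau=d\sigma/m$. So $\frac12T^{E\,\mu\nu}\partial_m\gamma_{\mu\nu}=-T^{E\,\tau}{}_\tau/m$. Taking the coefficient of $\epsilon_2\cdots\epsilon_n$ in the closure condition, at $m=1$, gives

$$W_E'(1)-W_E(1)+\frac{\mathcal A(k)}{4G}=-\int\sqrt\gamma\;T^{E\,\tau}{}_\tau\Big|_{\epsilon_1\cdots\epsilon_n}.\tag{5.7}$$

The right side includes contact terms at the sources. To separate them, consider sources with arbitrary $\tau$ dependence and define

$$Q(\tau)=\int_{\mathbb H}\sqrt\gamma\,\Big[-T^{E\,\tau}{}_\tau+\tfrac12T^{E\,\mu\nu}(\gamma-\gamma_0)_{\mu\nu}\Big].$$

Conservation of $T^E$ implies

$$Q'(\tau)=\frac12\int_{\mathbb H}\partial_\tau\big(\sqrt\gamma\,T^{E\,\mu\nu}\big)\,(\gamma-\gamma_0)_{\mu\nu}.\tag{5.8}$$

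In (5.8), each source multiplies the smooth response to the other sources, whose supports are disjoint from its own. The kernel of $Q$ is therefore a step function of $\tau$, with no delta functions. Between the steps it equals the energy. So $\int Q\,d\tau$ has coefficient $\bar E(k)$.

The second term in $Q$ integrates to $nW_E(1)$. The right side of (5.7) is thus $\bar E(k)-nW_E(1)$, and rearranging gives (3.5).

## 6 Application: second and third order

### 6.1 The three-point function

For $n=2$, the result of section 4.3 can be checked directly. Place the two insertions at zero and infinity. Then $t$ is a difference of stress tensor expectation values between states of equal energy, so it is static. There are no static normal modes, so $t=0$. This configuration determines the entire three-point function. The argument does not need large $N$.

This sharpens the existence statement of [5]. That paper associates a second-order geometry with every CFT having $\alpha=1$, by solving Einstein's equations with the CFT stress tensor as boundary data. The solution exists near the boundary. We find that it extends smoothly through the bulk, for all states, only if $\langle TTT\rangle$ has the Einstein form.

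For example, in $d=4$ the normalized three-point function has two parameters, $t_2$ and $t_4$, and both vanish in Einstein gravity [27]. The condition $\alpha=1$ is $a=c$, which imposes only $t_2/6+4t_4/45=0$. One Maxwell field with thirteen free scalars has $a=c$, but it has $t_2=-12/5$ and $t_4=9/2$. This theory is not geometric through second order.

### 6.2 The cubic equations

The equations at third order use (A2) only for $\mathcal C_2$ and $\mathcal C_3$. Each is a combination of finitely many conformal structures, and by (A1) the coefficients are $O(1/G)$. Once the cutoff is removed, $W(m)$ depends linearly on these coefficients, by Carlson's theorem. Uniformity in $G$ is therefore automatic at this order.

A CFT that is geometric through third order consequently obeys the cubic Einstein equations, and its four-point function $\langle TTTT\rangle$ is that of Einstein gravity. Causality arguments obtain the Einstein three-point function from a large gap to higher-spin operators [28]. We have assumed no such gap.

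## 7 Discussion

At first order, the area formula holds in every CFT. From second order on, it selects theories, and each order fixes one more stress tensor correlator. Ref. [5] anticipated that agreement at order $n$ would constrain $n$-point functions. The theorem identifies the constraint completely and shows that it reaches $n+1$ points.

#### Relation to the replica derivation

Ref. [18] derives the area formula by assuming that a bulk path integral computes the partition functions on replica manifolds. Section 3 needs only vacuum correlators on the original spacetime. This weaker input is what allows the converse, because section 4.3 recovers those correlators from the geometry. The conical metrics enter only to prove an identity about Witten diagrams.

#### What remains open

Our result concerns formal power series around AdS. It does not establish convergence, and it does not cover black holes or changes in which extremal surface dominates. The argument of [8] does address finite deformations, under its additional bulk assumptions.

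We have not derived (A2) for four or more points from a more basic definition of large $N$. If it fails in some theory, our argument does not apply to that theory at those orders.

Equation (3.4) holds for any operators. Including matter sources or higher-curvature functionals would require corresponding versions of sections 4.3 and 5. With matter one should expect freedom to remain, since the area formula cannot fix a scalar potential.

## Appendix A: The expansion at the tip

We prove Lemma A. Let $\mathcal E_{AB}=R_{AB}+d\,g_{AB}$, and use the frame

$$e_\rho=\partial_\rho,\qquad e_\tau=\rho^{-1}e^{-\nu}(\partial_\tau-\rho^2U^a\partial_a),\qquad \partial_a .$$

Indices $i,j$ run over $\rho,\tau$. Put $D=\rho\partial_\rho$. On the monomial $w^{l_1}\bar w^{l_2}\rho^{2l_3}$, of degree $l_1+l_2+l_3$, the operators $D$ and $\partial_\tau$ act as $p$ and $i\kappa$, where

$$p+\kappa=2(l_1m+l_3),\qquad p-\kappa=2(l_2m+l_3).\tag{A.1}$$

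The quantities $\rho^2\mathcal E_{ab}$, $\rho^2\mathcal E_{ij}$ and $\rho\,\mathcal E_{ia}$ are series in $w,\bar w,\rho^2$. In the first two, every term containing $U$, a $y$ derivative or the cosmological constant has an explicit factor of $\rho^2$. Up to such terms,

$$\rho^2\mathcal E^a{}_b=-\tfrac12e^{-\nu-\phi}\Big[D\big(e^{\phi+\nu}q^{-1}Dq\big)+\partial_\tau\big(e^{\phi-\nu}q^{-1}\partial_\tau q\big)\Big]^a{}_b,\tag{A.2}$$

$$\rho^2\mathcal E_{ij}=-\big(D^2\nu+D\nu+(D\nu)^2\big)\delta_{ij}-\rho^2\nabla_i\nabla_j\phi-\tfrac14\rho^2\operatorname{tr}\big(q^{-1}\partial_iq\,q^{-1}\partial_jq\big).\tag{A.3}$$

Here $\nabla$ is the connection of $d\rho^2+\rho^2e^{2\nu}d\tau^2$. Up to terms with $y$ derivatives,

$$\rho\,\mathcal E_{\tau a}=-\tfrac12e^{-\phi}D\big(e^{\phi-\nu}q_{ab}(D+2)U^b\big).\tag{A.4}$$

The omitted $y$ derivatives of $U$ carry a factor of $\rho^2$.

All equations hold at degree zero, because $\nu=0$ at the tip. We proceed by induction on the degree. In each equation below, the dots denote terms that are already known. Let $q_0$ be the metric at the tip.

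**Monomials off the sheets.** Here $p^2-\kappa^2\ne0$. Equation (A.2) and the trace of (A.3) read

$$(p^2-\kappa^2)\,q_{ab}=\dots,\qquad 2p(p+1)\,\nu+(p^2-\kappa^2)\,\phi=\dots$$

They determine the coefficients of $q$ and then of $\nu$.

**Monomials on a sheet.** On $\bar w=\rho^2=0$ we have $\nu=0$ and $\partial_\tau=iD$. Then (A.2) and the trace of (A.3) vanish identically. With $e_\pm=\frac12(e_\rho\mp ie_\tau)$, the equation $\mathcal E_{++}=0$ becomes the Raychaudhuri equation

$$(D^2-D)\phi=-\tfrac14\operatorname{tr}\,(q^{-1}Dq)^2 .\tag{A.5}$$

For $l\ge2$ it determines the coefficient of $w^l$ in $\phi$, with denominator $lm(lm-1)$. For $l=1$ the right side has no such term, and (5.3) solves the equation for every $m$. The other sheet is treated in the same way.

**The field $U$.** Once $q$ and $\nu$ are known at a given degree, (A.4) reads $p(p+2)\,q_0U=\dots$ and determines $U$.

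**The remaining equations.** Suppose all equations hold at lower degree, and those above hold at the present degree. The contracted Bianchi identity at this degree reduces to

$$(p-\kappa)\,[\rho^2\mathcal E_{++}]=0,\qquad (p+\kappa)\,[\rho^2\mathcal E_{--}]=0,$$

where brackets denote the coefficient of the monomial. A prefactor vanishes only on a sheet, and there the corresponding equation was imposed. The $a$ component of the identity then gives $p\,[\rho\,\mathcal E_{\rho a}]=0$. So all equations hold.

The denominators used are $p^2-\kappa^2$, $p(p+1)$, $p(p+2)$, and $lm(lm-1)$ with $l\ge2$. None vanishes for $\operatorname{Re}m>\frac12$. This proves Lemma A.

## Appendix B: The propagator at complex frequency

For $k_I=0$, the ordinary propagator gives a smooth rotation-invariant solution, and Gaussian polar coordinates put it in the form (5.2)–(5.3). Negative $k_I$ is related to positive $k_I$ by $\tau\to-\tau$. We therefore take $\kappa=mk_I$ with $k_I\ge1$.

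#### Definition and falloff

Let $\mathcal G$ be the de Donder gauge graviton propagator on $\mathbb H^{d+1}$, written in the orthonormal frame of (5.1). The hyperbolic cosine of the distance between its endpoints is

$$X=b_0-1-b_1\cos\tau,\qquad b_0=1+\cosh\rho\cosh\rho'\cosh r,\qquad b_1=\sinh\rho\sinh\rho',$$

where $r$ is the distance in $\mathbb H^{d-1}$. The propagator is analytic away from $X\in(-\infty,1]$. Its singularities in $\tau$ therefore lie on $\operatorname{Re}\tau\in2\pi\mathbb Z$.

Let $\Gamma_\vartheta$ run from $-\vartheta-i\infty$ up to $-\vartheta$, across to $\vartheta$, and down to $\vartheta-i\infty$, with $0<\vartheta\le\pi$. In analogy with Schläfli's integral for Bessel functions, define

$$\mathcal G_\kappa=\int_{\Gamma_\vartheta}d\tau\,e^{-i\kappa\tau}\mathcal G(\tau)=\int_{-\pi}^{\pi}d\tau\,e^{-i\kappa\tau}\mathcal G(\tau)-2\sin\pi\kappa\int_0^\infty ds\,e^{-\kappa s}\,\mathcal G(\pi-is).\tag{B.1}$$

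For integer $\kappa$ this is the ordinary Fourier coefficient.

To check convergence, write $\mathcal G$ as a sum of scalar functions of $X$, each $O(X^{-d})$, times tensor structures. The structures are built from the two metrics and

$$\mathsf n=\frac{\nabla X}{X+1},\qquad \mathsf n'=\frac{\nabla'X}{X+1},\qquad \Pi=-\nabla\nabla'X+\frac{\nabla X\,\nabla'X}{X+1}.$$

On the legs $\tau=\pm\vartheta-is$ we have $|X+1|\ge c_\vartheta(b_0+b_1\cosh s)$. Differentiating $X$ shows that $\mathsf n$, $\mathsf n'$, $\mathsf n\mathsf n'$ and $\Pi$ are each $O(e^s)$. Away from the usual short-distance singularity, it follows that

$$|\mathcal G|\le C_\vartheta\,e^{2s}\,(b_0+b_1\cosh s)^{-d}.\tag{B.2}$$

So (B.1) is holomorphic for $\operatorname{Re}\kappa>0$ and independent of $\vartheta$. Up to powers of $\rho$ and $r$, it falls as

$$e^{-d\rho}\,e^{-\beta r},\qquad \beta=\min(d,\ d-2+\operatorname{Re}\kappa)>d-2 .$$

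Falloff of this form, with some $\beta>d-2$, is what Lemma B requires. It is integrable on $\mathbb H^{d-1}$, and it is preserved by products and by convolution with $\mathcal G_\kappa$. The nonlinear sources of section 5.2 have it. Indeed, the boundary sources have disjoint supports, so at every boundary point at least one factor is normalizable.

Integration by parts along $\Gamma_\vartheta$ gives no endpoint terms. Hence $\mathcal G_\kappa$ is a Green function for the gauge-fixed equation at frequency $\kappa$.

The de Donder divergence of $\mathcal G$ at one end is a symmetrized gradient at the other end, and (B.1) preserves this identity. For a conserved source $J$ that vanishes at the tip, $h=\mathcal G_\kappa J$ therefore obeys the gauge condition and solves the linearized Einstein equations. Boundary sources are treated by applying (B.1) to the bulk-to-boundary propagator.

#### Behavior at the tip

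Fix the source point at $\rho'>0$, and use $v=\rho e^{i\tau}$ for the other point. Let $F_j(v,\bar v)$ be a Cartesian component of $\mathcal G$ with $j$ more $v$ indices than $\bar v$ indices. It is analytic near the tip.

With $\zeta=e^{i\tau}$, the contour in (B.1) comes in from $-\infty$, circles the origin and returns. Rescaling $\zeta$ gives

$$\oint\frac{d\zeta}{i\zeta}\,\zeta^{j-\kappa}F_j(\zeta v,\bar v/\zeta)=v^{\kappa-j}\oint\frac{d\zeta}{i\zeta}\,\zeta^{j-\kappa}F_j(\zeta,\rho^2/\zeta).\tag{B.3}$$

The last integral has an expansion in $\rho^2$. Its coefficients grow at most as powers of $1/\rho'$, so they can be integrated against $J$. Thus

$$h=v^\kappa\Big[\mathsf a\,\frac{dv^2}{v^2}+2\,\mathsf b_a\,\frac{dv}{v}\,dy^a+\text{a smooth rotation-invariant tensor}\Big],\tag{B.4}$$

with $\mathsf a$ and $\mathsf b_a$ smooth in $\rho^2$ and $y$. Let $\mathsf a_0$ and $\mathsf b_{0a}$ be their values at the tip.

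We reach the form (5.2) by three gauge transformations $h\to h+2\nabla_{(A}\xi_{B)}$, each cut off away from the tip.

1. The choice $\xi_v=-\mathsf a_0v^{\kappa-1}/[2(\kappa-1)]$ removes $\mathsf a_0$. For $\operatorname{Re}m>\frac12$, the denominator vanishes only when $m=k_I=1$. At that point $\mathcal G_\kappa$ is the ordinary propagator, so $h$ is smooth and $\mathsf a_0=0$. There is therefore no pole.
2. The choice $\xi_a=-\mathsf b_{0a}v^\kappa/\kappa$, with the updated $\mathsf b_{0a}$, removes $\mathsf b_{0a}$. In the polar frame, $h_{ij}$ and $h_{ab}$ are now $v^\kappa$ times series in $\rho^2$, and $h_{ia}$ is $\rho v^\kappa$ times such a series.
3. Integrating outward from the tip removes $h_{\rho\rho}$, $h_{\rho\tau}$ and $h_{\rho a}$. The denominators are $\kappa+l$ with integers $l\ge0$.

The result has the form (5.2), with monomials $w^{k_I}\rho^{2l}$. On the sheet, (A.3) gives

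$$\kappa(\kappa+1)\,\delta\nu=0,\qquad \kappa(\kappa-1)\,\delta\phi=0 .$$

So (5.3) holds for $\kappa\ne1$, and by holomorphy it also holds at $\kappa=1$. There the finite limit of step 1 is the displacement to the minimal surface. This proves Lemma B.

#### The growth bound

For sufficiently large $\operatorname{Re}m$, every field of nonzero frequency vanishes to high order at the tip. We can then omit the trial terms and the gauge transformations, and apply $\mathcal G_\kappa$ directly to the full source.

By Green's identity, applying $\mathcal G_\kappa$ to the linearized Einstein tensor of a trial term returns that term up to gauge. By induction, the two procedures give diffeomorphic solutions and the same $W_E$. By holomorphy, $W_E$ is then independent of the cutoff functions for all $\operatorname{Re}m>\frac12$.

In the direct procedure, $W_E$ is a finite sum of Witten diagrams whose lines are given by (B.1). On $\Gamma_\vartheta$,

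$$|e^{-i\kappa\tau}|\le e^{\vartheta|\operatorname{Im}\kappa|}\,e^{-s\operatorname{Re}\kappa}.$$

The horizontal segment involves the ordinary Euclidean propagator. On the legs, (B.2) applies, and each covariant derivative costs at most one more factor of $e^s$. For large $\operatorname{Re}m$, the factor $e^{-s\operatorname{Re}\kappa}$ absorbs all these powers.

The integrals therefore converge as ordinary Witten diagrams do. Each line contributes at most a power of $|m|$ times $e^{\vartheta|k_I||m|}$. Since $\vartheta$ can be taken arbitrarily small, $W_E=O(e^{a|m|})$ for every $a>0$.
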